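# Isospectral compactness for surfaces with boundary and variable curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim proved that Dirichlet isospectral flat metrics on an orientable bordered surface of negative Euler characteristic form a $C^\infty$-compact set. We remove the restrictions on the topology and on the curvature in the interior. A Dirichlet or Neumann isospectral family of bordered surfaces is $C^\infty$-precompact if and only if the jets of the Gauss curvature at boundary points are bounded. With no geometric hypothesis at all, the two spectra together give $C^0$-precompactness. We also show that the higher heat invariants and the determinant can be prescribed arbitrarily, so these invariants alone cannot remove the boundary hypothesis.

## 1. Introduction

A *surface* is a smooth compact connected Riemannian surface with nonempty boundary, orientable or not. We write $K$ for the Gauss curvature, $k$ for the geodesic curvature of the boundary, $\nu$ for the outer normal, $A$ for the area and $L$ for the boundary length. The Laplacian $\Delta$ is nonnegative.

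A family is *$C^\infty$-precompact* if every sequence has a subsequence which, after pull-back by diffeomorphisms to one manifold, converges smoothly to a Riemannian metric. It is *$C^0$-precompact* if the same holds with uniform convergence to a continuous positive definite metric.

### Previous results

- Melrose [Me] bounded all derivatives of $k$ for Dirichlet isospectral plane domains.
- Osgood, Phillips and Sarnak proved $C^\infty$ compactness for isospectral closed surfaces [OPS2] and for Dirichlet isospectral plane domains [OPS3].
- Kim [Ki] proved it for Dirichlet isospectral flat metrics on orientable surfaces with $\chi<0$, and asked about general metrics.
- Albin, Aldana and Rochon [AAR] allowed variable curvature, with Dirichlet conditions, provided all the metrics coincide on one fixed neighbourhood of the boundary. They also allowed noncompact ends.

To my knowledge these are the strongest previous results for the Laplacian on compact surfaces. Recent work of Jin and Wang [JW] treats the Steklov spectrum of flat surfaces.

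### New results

**Theorem A.** *Let $\mathcal F$ be a family of surfaces with the same Dirichlet spectrum, or with the same Neumann spectrum. Then $\mathcal F$ is $C^\infty$-precompact if and only if*
$$\sup_{(\Sigma,g)\in\mathcal F}\ \max_{\partial\Sigma}|\nabla^jK|<\infty\qquad\text{for every } j\ge0. \tag{J}$$

Nothing is assumed about $k$, about the width of a collar, or about $K$ at interior points. For either boundary condition and any topology, (J) holds for:

- flat surfaces, which gives Kim's theorem;
- metrics that coincide near the boundary, as in the compact case of [AAR];
- metrics whose curvature vanishes to infinite order at the boundary;
- smooth compact domains in the hyperbolic plane or in any fixed closed Riemannian surface, with their intrinsic metrics.

The second theorem has no curvature hypothesis.

**Theorem B.** *Every family of surfaces with the same Dirichlet spectrum and the same Neumann spectrum is $C^0$-precompact. In particular, its diffeomorphic members are bi-Lipschitz equivalent with a uniform constant.*

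Like the earlier proofs, the proof of Theorem A uses only the heat invariants $a_n$ and the height $h=-\log\det\Delta$. The third theorem shows the limits of these invariants.

**Theorem C.** *Fix a surface $(\Sigma,g)$, one of the two boundary conditions, and real numbers $h^*,a_3^*,a_4^*,\dots$.*

1. *There is $u\in C^\infty(\Sigma)$, of arbitrarily small sup norm, such that $e^{2u}g$ has the same area and boundary length as $g$, has height $h^*$, and has $a_n=a_n^*$ for all $n\ge3$.*
2. *For each $l\ge2$ there is a sequence of such functions, bounded in $C^l$, for which the metrics are not $C^\infty$-precompact.*

Thus the heat invariants and determinant of one boundary condition do not even bound the diameter. Nor do they give smooth compactness if (J) is assumed for only finitely many $j$. The metrics in Theorem C are not claimed to be isospectral. I do not settle whether one full spectrum implies (J). By Theorem A, that is exactly what remains of Kim's question for surfaces.

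The proof of Theorem A follows the strategy of [Me, OPS2, OPS3], with Kim's idea of uniformizing by metrics with geodesic boundary. Theorem B needs a different argument, which extracts a modulus of continuity for the metric from the heat trace at positive times.

## 2. Standard facts

Upper signs refer to Dirichlet conditions and lower signs to Neumann conditions. Put $z=\dim\ker\Delta$, so $z=0$ and $z=1$ respectively.

**Heat expansion** [Gi, BG]. We have
$$\Theta(t)=\operatorname{Tr}e^{-t\Delta}\sim\sum_{n\ge0}a_nt^{(n-2)/2},\qquad a_0=\frac A{4\pi},\quad a_1=\mp\frac L{8\sqrt\pi},\quad a_2=\frac\chi6 .$$
More generally,
$$\operatorname{Tr}(fe^{-t\Delta})=\frac{\int_\Sigma f}{4\pi t}\mp\frac{\int_{\partial\Sigma}f}{8\sqrt{\pi t}}+\frac{\int_\Sigma fK+\int_{\partial\Sigma}fk}{12\pi}\pm\frac{\int_{\partial\Sigma}\partial_\nu f}{8\pi}+O(\sqrt t). \tag{2.1}$$
The expansions are local, are uniform under bounded geometry, and may be differentiated in $t$ and in smooth parameters.

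A *boundary polynomial* is a universal polynomial in two kinds of variables: the arclength derivatives $k^{(i)}$, of weight $i+1$, and the tangential and normal components of $\nabla^iK$, of weight $i+2$. Arclength differentiation preserves this class and raises the weight by one.

For $n\ge1$, $a_n$ is the boundary integral of a boundary polynomial of weight $n-1$, plus an interior integral when $n$ is even. The interior integrand is the same as on closed surfaces. It is a universal combination of complete contractions of $\nabla^{i_1}K\otimes\dots\otimes\nabla^{i_r}K$ with $\sum(i_l+2)=n$.

**Height.** With $\gamma$ denoting Euler's constant,
$$h=\zeta'(0)=\int_0^1\Big(\Theta-\frac{a_0}t-\frac{a_1}{\sqrt t}-a_2\Big)\frac{dt}t+\int_1^\infty(\Theta-z)\frac{dt}t-a_0-2a_1+\gamma(a_2-z). \tag{2.2}$$
It is continuous in the $C^\infty$ topology.

**Conformal changes** [OPS1, Al]. Every metric can be written $g=e^{2\phi}\tau$ with $\tau$ *uniform*. This means that $\tau$ has geodesic boundary and constant curvature $K_\tau\in\{1,0,-1\}$, with area $1$ if $K_\tau=0$. (In the nonorientable case, use uniqueness on the orientation cover.) Then
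$$\Delta_\tau\phi=Ke^{2\phi}-K_\tau,\qquad \partial_{\nu_\tau}\phi=ke^\phi. \tag{2.3}$$
Under a variation of $\phi$,
$$\dot\Theta=-2t\,\partial_t\operatorname{Tr}(\dot\phi\, e^{-t\Delta_g}). \tag{2.4}$$
Together with (2.1), this gives the Polyakov–Alvarez formula
$$h(g)=h(\tau)+S(\phi)\pm\frac1{4\pi}\int_{\partial\Sigma}k\,ds_g-z\log\frac{A_g}{A_\tau},\qquad S(\phi)=\frac1{12\pi}\int\big(|\nabla\phi|^2+2K_\tau\phi\big)dA_\tau. \tag{2.5}$$

We often use Trudinger's inequality in the following form: a bound on $\|\phi\|_{H^1}$ bounds $\int e^{p|\phi|}$ for every $p$.

An isospectral family has fixed $\chi$, hence finitely many diffeomorphism types. In proving Theorems A and B we may therefore consider a sequence of metrics on one $\Sigma$. After a common rescaling, $A_g=A_\tau$. We usually omit the index of the sequence, and constants are independent of it.

## 3. What the determinant controls

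**Lemma 1.** *For either boundary condition, $h$ is bounded below on the uniform metrics on $\Sigma$, and its sublevel sets are $C^\infty$-precompact.*

For Dirichlet conditions and orientable $\Sigma$ with $\chi<0$, this is Kim's properness theorem [Ki, Theorem 1.3], which we use.

*Proof of the remaining cases.* On the disc the only uniform metric is the hemisphere. So let $\chi\le0$.

Write $\Sigma=E/\Gamma$, where $E$ is the Euclidean or hyperbolic plane and the discrete group $\Gamma$ contains the reflections in the lifts of the boundary. The orientation-preserving subgroup $\Gamma^+$ acts freely. Thus $Y=E/\Gamma^+$ is a closed surface, and $\Sigma=Y/\sigma$ for an isometric involution $\sigma$.

Let $\ell$ be the length of a shortest closed geodesic of $Y$. A positive lower bound on $\ell$ gives precompactness, by Mumford's theorem (Mahler's for tori) and the Arzelà–Ascoli theorem applied to $\sigma$. It therefore suffices to show that $h\to+\infty$ as $\ell\to0$. Assume $\ell\le1$.

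*Neumann conditions.* The heat kernel is the sum over $\Gamma$ of translates of the positive heat kernel $p_t$ of $E$. The elements of $\Gamma^+$ contribute $\frac12\Theta_Y$ to the trace. In the hyperbolic case the reflections contribute
$$L\int_0^\infty p_t(2r)\cosh r\,dr=\frac{Le^{-t/4}}{8\sqrt{\pi t}},$$
and in the flat case they contribute $L/(8\sqrt{\pi t})$.

In the Selberg formula [Bu] or Poisson formula for $\Theta_Y$, keep only the identity and a shortest geodesic. For $t\le1$ this gives
$$\Theta-\frac{a_0}t-\frac{a_1}{\sqrt t}-a_2\ \ge\ c\,t^{-\alpha/2}e^{-\ell^2/4t}-C(1+L)\sqrt t,$$
where $\alpha=1$ in the hyperbolic case and $\alpha=2$ in the flat case. By (2.2),
$$h\ge c\,\ell^{-\alpha}-C(1+L).$$

It remains to bound $L$, which is the length of the fixed set of $\sigma$. Put $\rho=\min(1,\operatorname{inj}_Y)$, a Lipschitz function. At a fixed point $x$, the map $\sigma$ is linear in normal coordinates. So $B(x,\rho(x))$ meets the fixed set in a single diameter. The Vitali covering lemma now gives $L\le C\int_Y\rho^{-1}dA$.

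In the flat case this is $O(1/\ell)$. In a hyperbolic collar with core length $l$, we have $dA=l\cosh r\,dr\,d\theta$, $\rho\ge c\,l\cosh r$ and $|r|\le\log(C/l)$. The collar lemma [Bu] therefore gives $L=O(\log(2/\ell))$. In both cases $h\to\infty$.

*Dirichlet conditions.* Consider a flat cylinder of height $a$ and circumference $1/a$. The spectrum of $Y$ consists of two copies of the Dirichlet spectrum and one copy of the spectrum of the circle. Hence $h=\frac12h(Y)-\log a$. As above, $h(Y)\ge c\ell^{-2}-C$. Since $\ell=\min(2a,1/a)$, we get $h\to\infty$.

Finally, let $\Sigma$ be nonorientable, with orientation cover $\hat\Sigma$. Positivity of the heat kernel gives $2\Theta_\Sigma\ge\Theta_{\hat\Sigma}$, and the two sides have the same expansion. By (2.2), $2h(\Sigma)\ge h(\hat\Sigma)$. Also $\hat Y$ doubly covers $Y$, so $\hat\ell\le2\ell$. The orientable case now applies. ∎

**Lemma 2.** *Let $g_i$ be metrics on $\Sigma$ with area $A_\tau$. Suppose that either*

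(a) *for one boundary condition $h(g_i)\le C$, and $|\int_{\partial\Sigma}k\,ds|\le C$; or*

(b) *$h_D(g_i)+h_N(g_i)\le C$.*

*Then, after taking a subsequence and applying diffeomorphisms, $g_i=e^{2\phi_i}\tau_i$, where the uniform metrics $\tau_i$ converge smoothly and $\|\phi_i\|_{H^1}\le C$.*

*Proof.* We first arrange that $S(\phi)\ge c\|\nabla\phi\|_2^2-C$. Jensen's inequality shows that the mean $\bar\phi$ is nonpositive. This settles the case $K_\tau\le0$.

On the hemisphere $\{x_3\ge0\}$, Hersch's balancing argument provides a conformal automorphism after which $\int x_1e^{2\phi}=\int x_2e^{2\phi}=0$. The even extension of $e^{2\phi}$ then has centre of mass zero on $S^2$. For such functions Aubin's inequality [Au] states
$$\log\operatorname{avg}e^{2\phi}\le\tfrac34\operatorname{avg}|\nabla\phi|^2+2\bar\phi+C.$$
The left side is zero, which gives the required bound on $S$.

The boundary term in (2.5) is bounded in case (a) and cancels in the sum in case (b). Lemma 1 now bounds both $h(\tau)$ and $\|\nabla\phi\|_2$, and gives the convergent subsequence. Finally $A_\tau=\int e^{2\phi}\le Ce^{2\bar\phi}$ by Trudinger's inequality, so $\bar\phi$ is bounded. ∎

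## 4. Proof of Theorem A

### 4.1. The form of the heat invariants

For $j\ge0$ we claim that
$$a_{2j+4}=\int_\Sigma\big(d_j|\nabla^jK|^2+Q_j\big)+\int_{\partial\Sigma}B_j,\qquad d_j\ne0. \tag{4.1}$$
Here $B_j$ is a boundary polynomial of weight $2j+3$, and $Q_0=0$. For $j\ge1$, each term of $Q_j$ has at least three factors $\nabla^iK$, with at most $2j-2$ derivatives in total and at most $j-1$ on any factor.

To see this, integrate by parts in the interior integrand. All resulting boundary terms are boundary polynomials. Linear terms are divergences. Quadratic terms reduce to multiples of $|\nabla^jK|^2$, since commuting derivatives produces only terms of higher degree. A term of degree at least three has at most $2j-2$ derivatives. If one factor carries more than $j-1$ of them, we move the excess to the other factors. The constant $d_j$ is the same as on closed surfaces, where it is known to be nonzero [OPS2].

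For the odd invariants, $a_3=\int_{\partial\Sigma}(c_0k^2+c'K)$, and for $m\ge1$,
$$a_{2m+3}=\int_{\partial\Sigma}\big(c_m(k^{(m)})^2+k^{(m)}P_m+P_m'\big). \tag{4.2}$$
Here $P_m$ and $P'_m$ are boundary polynomials of weights $m+1$ and $2m+2$ that involve $k^{(i)}$ only for $i\le m-1$.

Indeed, $k^{(2m+1)}$ integrates to zero, and the monomials $k^{(i)}k^{(2m-i)}$ give the first term. Every other monomial has a $K$-factor or at least three $k$-factors. If it contains $k^{(i)}$ with $i\ge m$, integrate by parts $i-m$ times. The cofactor of $k^{(m)}$ then has weight $m+1$, and each of its monomials has a $K$-factor or at least two $k$-factors. So it has the stated form.

**Lemma 3.** *For both boundary conditions and all $m\ge0$, $(-1)^mc_m>0$.*

Nonvanishing in the Dirichlet case is due to Melrose [Me]. We compute both cases together, using Krein's resolvent formula and the expansion of the Dirichlet-to-Neumann operator familiar from water waves [CS].

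*Proof.* In the flat cylinder $Z=\mathbb R_x\times(\mathbb R/2\pi\mathbb Z)_y$, let $\Omega_\epsilon=\{x<\epsilon f(y)\}$ with $f=2\cos y$. Let $\alpha_n$ be the coefficient of $\epsilon^2$ in the boundary integral $a_{2n+1}(\Omega_\epsilon)$. Since $k=-\epsilon f''+O(\epsilon^2)$, we have $\alpha_{m+1}=4\pi c_m$.

For $\mu>0$, let $\mathcal Pv$ be the decaying solution of $(\Delta+\mu)U=0$ in $\Omega_\epsilon$ with boundary value $v$. On $L^2(dy)$ define
$$\Lambda_\epsilon v=(\partial_x-\epsilon f'\partial_y)\mathcal Pv\big|_{\partial\Omega_\epsilon}.$$
Green's formula gives $\partial_\mu\Lambda_\epsilon=\mathcal P^*\mathcal P$ and
$$(\Delta_N+\mu)^{-1}-(\Delta_D+\mu)^{-1}=\mathcal P\Lambda_\epsilon^{-1}\mathcal P^*.$$
The trace of this difference is therefore $I_1=\operatorname{Tr}(\Lambda_\epsilon^{-1}\partial_\mu\Lambda_\epsilon)$. The operator inside this trace has order $-2$ on the circle and depends smoothly on $\epsilon$.

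The complement of $\Omega_\epsilon$ is a mirror image of $\Omega_{-\epsilon}$. So the same formula, with $\Lambda_\epsilon+\Lambda_{-\epsilon}$ in place of $\Lambda_\epsilon$, gives the trace $I_2$ of the resolvent of $Z$ minus the Dirichlet resolvents of the two sides.

Both traces are Laplace transforms of relative heat traces. By locality, the coefficients of $\epsilon^2\mu^{-n-1/2}$ in $I_1$ and $I_2$ as $\mu\to\infty$ are, respectively,
$$\Gamma(n+\tfrac12)(\alpha_n^N-\alpha_n^D)\qquad\text{and}\qquad-2\Gamma(n+\tfrac12)\alpha_n^D. \tag{4.3}$$

Put $\omega=(\mu-\partial_y^2)^{1/2}$, with eigenvalues $\omega_p=\sqrt{\mu+p^2}$. The solutions $e^{\omega_px+ipy}$ give
$$\Lambda_\epsilon(e^{\epsilon f\omega_p+ipy})=(\omega_p-i\epsilon pf')e^{\epsilon f\omega_p+ipy}.$$
Comparing powers of $\epsilon$ yields $\Lambda_\epsilon=\omega+\epsilon\Lambda^{(1)}+\epsilon^2\Lambda^{(2)}+\cdots$, where, as compositions of operators,
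$$\Lambda^{(1)}=\mu f-\partial_yf\partial_y-\omega f\omega,\qquad \Lambda^{(2)}=\omega f\omega f\omega-\tfrac12(\omega f^2\omega^2+\omega^2f^2\omega).$$

Set $b_p=\omega_p\omega_{p+1}$ and $e_p=\mu+p(p+1)$, so that $b_p^2=e_p^2+\mu$. In the Fourier basis, the only nonzero entries of $\Lambda^{(1)}$ are $\Lambda^{(1)}_{p,p+1}=\Lambda^{(1)}_{p+1,p}=e_p-b_p$. Also
$$\Lambda^{(2)}_{pp}/\omega_p=(b_p-e_p)+(b_{p-1}-e_{p-1}).$$
The coefficients of $\epsilon^2$ are consequently
$$I_1^{(2)}=\sum_p\partial_\mu\Big[2(b_p-e_p)-\frac{(b_p-e_p)^2}{b_p}\Big]=\partial_\mu\sum_p\frac\mu{b_p},$$
$$I_2^{(2)}=2\sum_p\partial_\mu(b_p-e_p)=2\sum_p\Big(\frac{e_p+\frac12}{b_p}-1\Big).$$

For $0<v<1$ write $w=v(1-v)$ and $D_p=(1-v)\omega_p^2+v\omega_{p+1}^2=\mu+w+(p+v)^2$. Then
$$\frac1{b_p}=\frac1\pi\int_0^1\frac{dv}{\sqrt w\,D_p},\qquad \frac1\pi\int_0^1\frac{dv}{\sqrt w}=1,\qquad e_p+\tfrac12-D_p=(p+\tfrac12)(1-2v).$$
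Poisson summation gives $\sum1/D_p=\pi(\mu+w)^{-1/2}$ and, summing symmetrically, $\sum(p+v)/D_p=0$. Both hold up to errors that are $O(\mu^{-\infty})$ together with their $\mu$-derivatives. Up to such errors,
$$I_1^{(2)}=\partial_\mu\int_0^1\frac{\mu\,dv}{\sqrt{w(\mu+w)}},\qquad I_2^{(2)}=\int_0^1\frac{(1-2v)^2\,dv}{\sqrt{w(\mu+w)}}.$$
The two numbers in (4.3) therefore equal
$$(\tfrac12-n)\binom{-1/2}n\int_0^1w^{n-1/2}dv\qquad\text{and}\qquad\binom{-1/2}n\int_0^1(1-2v)^2w^{n-1/2}dv.$$
For $n\ge1$, both $\alpha_n^N-\alpha_n^D$ and $\alpha_n^D$ thus have sign $(-1)^{n+1}$. So does $\alpha_n^N$. ∎

As a check, $n=1$ gives the classical values $c_0^D=1/(256\sqrt\pi)$ and $c_0^N=5/(256\sqrt\pi)$.

### 4.2. The estimates

Precompactness clearly implies (J). Conversely, assume (J).

**Step 1: the conformal factor in $H^1$.** The length $L$ is fixed, $K$ is bounded on the boundary, and $c_0\ne0$. So $a_3$ bounds $\int k^2$, and hence $|\int k|$. Lemma 2(a) gives $g=e^{2\phi}\tau$ with $\tau$ convergent and $\phi$ bounded in $H^1$. By the trace theorem and Jensen's inequality, each boundary component has $g$-length at least $c>0$. The one-dimensional Sobolev constants of the boundary are therefore uniform.

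**Step 2: the boundary curvature.** Let $m\ge1$, and suppose $k$ is bounded in $H^{m-1}(\partial\Sigma,g)$. Put $M=1+\|k^{(m)}\|_2$. Then $k^{(i)}$ is uniformly bounded for $i\le m-2$, and $\|k^{(m-1)}\|_\infty\le CM^{1/2}$.

By their weights, $P_m$ and $P'_m$ have degree at most $2$ and $4$, respectively, in $k^{(m-1)}$. Their $K$-factors are bounded by (J). Thus $\|P_m\|_2\le CM^{1/2}$ and $\|P_m'\|_1\le CM$. Now (4.2) and Lemma 3 give $M^2\le CM^{3/2}$, so $M\le C$.

By induction all $k^{(m)}$ are uniformly bounded. So is every boundary polynomial.

**Step 3: the conformal factor in $L^\infty$.** By (4.1) with $j=0$, $Ke^\phi$ is bounded in $L^2(\tau)$. By Trudinger's inequality, $e^\phi$ is bounded in $L^6$, hence in $W^{1,3/2}$, hence in $L^2(\partial\Sigma)$. The right sides of (2.3) are thus bounded in $L^{3/2}(\Sigma)$ and $L^2(\partial\Sigma)$.

The Neumann Green function of $\tau$ is bounded by $C(1+|\log d(x,y)|)$. Green's representation therefore gives $\|\phi\|_\infty\le C$. In particular, the inequalities
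$$\|F\|_p\le C_p\|F\|_{H^1}\ \ (p<\infty),\qquad\|F\|_4^2\le C\|F\|_2\|F\|_{H^1},\qquad\|F\|_\infty\le C\|F\|_{W^{1,4}}$$
hold uniformly for the metrics $g$. By Kato's inequality they also hold for tensors.

**Step 4: the interior curvature.** Let $j\ge1$, and suppose $\|\nabla^iK\|_2\le C$ for $i\le j-1$. If $j=1$, then $Q_1$ is a multiple of $K^3$, and $\int|K|^3\le\|K\|_2\|K\|_4^2$. If $j\ge2$, each term of $Q_j$ has at most two factors of order $j-1$, and its other factors are bounded in every $L^p$ with $p<\infty$. In both cases
$$\int|Q_j|\le C\big(1+\|\nabla^{j-1}K\|_4^2\big)\le C\big(1+\|\nabla^jK\|_2\big).$$
So (4.1) bounds $\|\nabla^jK\|_2$. By induction and the Sobolev inequalities, all $\nabla^jK$ are uniformly bounded.

**Step 5: elliptic regularity.** Apply the estimates for the Neumann problem to (2.3). The function $k$ is uniformly Lipschitz for $\tau$, and $e^\phi$ is bounded in $H^1$. Hence $\phi$ is bounded in $H^2\subset W^{1,4}$. A second application bounds $\phi$ in $W^{2,4}\subset C^{1,1/2}$.

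If $\phi$ is bounded in $C^{m,1/2}$ with $m\ge1$, then Steps 2 and 4 bound both right sides of (2.3) in $C^{m,1/2}$. Schauder's estimate then bounds $\phi$ in $C^{m+1,1/2}$. Thus a subsequence of $\phi$ converges smoothly, and Theorem A follows. ∎

## 5. Proof of Theorem B

By Lemma 2(b), $g=e^{2\phi}\tau$ with $\tau$ convergent and $\|\phi\|_{H^1}\le C$. We must show that the functions $\phi$ are uniformly bounded and equicontinuous.

Let $X$ be the double of $(\Sigma,\tau)$. It is a smooth closed surface with constant curvature, fixed area, and injectivity radius greater than some fixed $\iota\in(0,1)$. In this section $\Delta$, norms, balls and $S$ refer to $(X,\tau)$ unless stated otherwise.

Extend $\phi$ evenly to a Lipschitz function on $X$, and put
$$\phi_s=e^{-s\Delta}\phi,\qquad T(s)=\|\nabla\phi\|_2^2-\|\nabla\phi_s\|_2^2=2\int_0^s\|\Delta\phi_\sigma\|_2^2\,d\sigma .$$
Our aim is a uniform rate of decay for $T(s)$ as $s\to0$. For $s\le1$ and $j\ge1$, the $H^1$ bound gives the standard smoothing estimates
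$$\|\phi_s\|_\infty\le C\sqrt{\log(2/s)},\qquad\|\nabla^j\phi_s\|_\infty\le C_js^{-j/2},\qquad\|\nabla^j\phi_s\|_2\le C_js^{-(j-1)/2}. \tag{5.1}$$

### 5.1. A determinant identity

Let $\psi$ be either a smooth function on $X$ or the even extension of a smooth function on $\Sigma$. Let $p_\psi$, $\Theta_\psi$ and $A_\psi$ be the heat kernel, heat trace and area of $(X,e^{2\psi}\tau)$. In the second case $\Theta_\psi=\Theta_D+\Theta_N$, so the $t^{-1/2}$ terms cancel. For $\mu\ge1$ define
$$R(\psi)=\int_0^\infty\Big(\Theta_\psi(t)-\frac{A_\psi}{4\pi t}-\frac{\chi(X)}6\Big)e^{-\mu t}\frac{dt}t,$$
$$m_\psi(x)=\int_0^\infty\Big(p_\psi(t,x,x)-\frac1{4\pi t}\Big)e^{-\mu t}dt,\qquad V=\mu e^{2\psi}.$$
The function $\Theta_\phi$ is the same throughout the family. Hence, uniformly,
$$|R(\phi)|\le C\mu^{-1/2}. \tag{5.2}$$

Vary $\psi$ within either class, and put
$$F(t)=\int_X\dot\psi\,\Big(p_\psi(t,x,x)-\frac1{4\pi t}\Big)e^{2\psi}.$$
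By (2.1) and (2.3), $2F(0)=\dot S$. In the second class this uses the cancellation of the terms with opposite signs in (2.1). By (2.4), $\dot R=-2\int_0^\infty F'(t)e^{-\mu t}dt$. Integration by parts gives
$$\dot R=\dot S-2\int_X\dot\psi\,Vm_\psi. \tag{5.3}$$
Fubini's theorem applies because $p_\psi(t,x,x)-1/(4\pi t)$ is $O(t^{-1/2})$ in $L^1(X)$ as $t\to0$.

Let $G_V$ be the Green kernel of $\Delta+V$. It equals $\int_0^\infty p_\psi e^{-\mu t}dt$. Where $\psi$ is smooth, the local heat expansion gives
$$G_V(x,y)=-\frac1{2\pi}\log\big(\sqrt{V(x)}\,d(x,y)\big)+c+m_\psi(x)+o(1)\qquad(y\to x),$$
with a universal constant $c$. For a constant $W\ge1$, the same formula holds for $G_W$ with $m_\psi$ replaced by
$$m^W(x)=\int_0^\infty\Big(p_0(t,x,x)-\frac1{4\pi t}\Big)e^{-Wt}dt=O(1/W).$$
Subtracting,
$$m_\psi(x)=m^W(x)+\frac1{4\pi}\log\frac{V(x)}W+(G_V-G_W)(x,x). \tag{5.4}$$

With $U=V-W$, the resolvent identity reads
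$$G_V-G_W=-G_WUG_W+G_WUG_VUG_W.$$
As operators, $0\le G_V\le V^{-1}$. It follows that
$$-\int_X\Big(\frac VW-1\Big)WG_W(x,\cdot)^2\ \le\ (G_V-G_W)(x,x)\ \le\ \int_X\Big(\frac WV-1\Big)WG_W(x,\cdot)^2. \tag{5.5}$$

The resolvent identity and (5.4) also show that $m_\psi$ depends continuously on $\psi$ in the sup norm. Integrating (5.3) along the path $\theta\psi$, $0\le\theta\le1$, expresses $R(\psi)$ by one formula for both classes. That formula is continuous on $H^1\cap C^0$. Hence, for each individual $\phi$, $R(\phi_s)\to R(\phi)$ as $s\to0$.

Now integrate (5.3) along the path $\phi_s$, whose mean is constant. With $J_s=\mu e^{2\phi_s}m_{\phi_s}$, we obtain
$$\frac{T(s_1)}{12\pi}=R(\phi)-R(\phi_{s_1})+2\int_0^{s_1}\!\!\int_XJ_s\,\Delta\phi_s\,ds. \tag{5.6}$$

### 5.2. Two estimates

**Lemma 4.** *For large $\mu$ and $0<s\le1$, $\|J_s\|_2\le C\mu^2$. If also $s\ge\mu^{-6}$, then*
$$\|J_s\|_2\le C\mu^{1/2}e^{C\sqrt{\log\mu}}\qquad\text{and}\qquad\|J_s\|_2\le C\big(1+\|\Delta\phi_s\|_2\big).$$

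*Proof.* Let $\psi=\phi_s$. Take $W=1$ in (5.4) and (5.5). Since $G_1(x,\cdot)$ is bounded in $L^4$, Trudinger's inequality gives $|m_\psi|\le C(\mu+|\psi|)$. The first bound follows.

Now let $s\ge\mu^{-6}$, so that $\|\psi\|_\infty\le C\sqrt{\log\mu}$. Fix $x$ and choose $W=V(x)=r^{-2}$. For large $\mu$ we have $r\le\mu^{-1/4}$. Put
$$\delta=\psi-\psi(x),\qquad\Phi=e^{2|\delta|}-1-2|\delta|.$$

Compare the heat kernel of $X$ with that of the simply connected model, and use the Gaussian bounds. This shows that $WG_W(x,y)^2$ equals a radial function $q(d)$, where $d=d(x,y)$, up to an error of $L^1$ norm $O(e^{-c/r})$. The function $q$ is supported in $d\le\iota$ and satisfies
$$0\le q(d)\le Cr^{-2}\big(1+\log_+(r/d)\big)^2e^{-cd/r}.$$
The error remains $O(r^2)$ after multiplication by $e^{4\|\psi\|_\infty}$. Since $V/W=e^{2\delta}$, (5.4) and (5.5) give
$$|m_\psi(x)|\le Cr^2+2\Big|\int\delta\,q\Big|+\int\Phi\,q. \tag{5.7}$$

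Write $B_\rho=B(x,\rho)$ for $\rho\le\iota$. A dyadic decomposition of the bound for $q$ shows, for $F\ge0$ and $n=1,2$, that
$$\operatorname{avg}_{B_\rho}F\le a\rho^n\ \text{ for all }\rho\quad\Longrightarrow\quad\int Fq\le Car^n. \tag{5.8}$$

Let $\mathcal M$ be the Hardy–Littlewood maximal operator, let $H=(\mathcal M|\nabla\psi|^{4/3})^{3/4}(x)$, and let $\bar\psi_\rho$ be the mean of $\psi$ on $B_\rho$. The Sobolev–Poincaré inequality and telescoping over dyadic balls give
$$|\psi(x)-\bar\psi_\rho|\le C\rho H,\qquad\operatorname{avg}_{B_\rho}\delta^4\le C(\rho H)^4.$$
The scale-invariant Trudinger inequality gives $\operatorname{avg}_{B_\rho}e^{8|\psi-\bar\psi_\rho|}\le C$.

If $\rho H>1$, apply Jensen's inequality on $B_{1/H}$ to get $e^{8|\bar\psi_{1/H}-\bar\psi_\rho|}\le C(\rho H)^2$. We also have $|\psi(x)-\bar\psi_{1/H}|\le C$. (This choice of radius is Hedberg's device.) Thus, for all $\rho\le\iota$,
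$$\operatorname{avg}_{B_\rho}e^{4|\delta|}\le C(1+\rho H).$$
When $\rho H\le1$, use $\Phi\le2\delta^2e^{2|\delta|}$ and Cauchy–Schwarz. Otherwise use $\Phi\le e^{4|\delta|}$. We obtain
$$\operatorname{avg}_{B_\rho}\Phi\le C\min\big(\rho H,(\rho H)^2\big).$$
By (5.8), $\int\Phi q\le C\min(rH,r^2H^2)$ and $|\int\delta q|\le CrH$.

There is a second bound for the linear term. By the divergence theorem,
$$\operatorname{avg}_{\partial B_\rho}\delta=-\int_0^\rho\frac1{|\partial B_t|}\int_{B_t}\Delta\psi\ dt,$$
which has absolute value at most $C\rho^2\mathcal M(\Delta\psi)(x)$. Since $q$ is radial, $|\int\delta q|\le Cr^2\mathcal M(\Delta\psi)(x)$.

As $J_s(x)=r^{-2}m_\psi(x)$, inequality (5.7) now gives both
$$|J_s|\le C\big(1+\sqrt V\,H\big)\qquad\text{and}\qquad|J_s|\le C\big(1+\mathcal M(\Delta\psi)+H^2\big).$$
Take $L^2$ norms in $x$. The maximal theorem gives $\|\mathcal M(\Delta\psi)\|_2\le C\|\Delta\psi\|_2$, $\|H\|_2\le C$ and $\|H\|_4\le C\|\nabla\psi\|_4$. Finally,
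$$\|\nabla\psi\|_4^2\le C\|\nabla\psi\|_2\|\nabla\psi\|_{H^1}\le C(1+\|\Delta\psi\|_2).$$
This proves the lemma. ∎

**Lemma 5.** *If $0<\eta<\frac12$ and $s_1=\mu^{-1+\eta}$, then $|R(\phi_{s_1})|\le C_\eta\mu^{-\eta/2}$ for $\mu\ge\mu_0(\eta)$.*

*Proof.* Put $\psi=\phi_{s_1}$, $\rho^2=\mu^{-1+\eta/2}$ and $\lambda=\rho e^{-\psi}$. By (5.1), $\lambda\le\sqrt{s_1}$ for large $\mu$. Rescale normal coordinates at each point $x$ by $\lambda(x)$. Then (5.1) shows that $\hat g=\lambda^{-2}\tau$ has uniformly bounded geometry of every order. Its area is $O(\rho^{-2})$.

Its curvature is $\hat K=\lambda^2(\Delta\psi+K_\tau)$, and
$$|\hat\nabla^i\hat K|_{\hat g}\le C_i\lambda^2\sum_{l\le i}s_1^{l/2}|\nabla^l(\Delta\psi+K_\tau)|.$$
Since $dA_{\hat g}=\lambda^{-2}dA$, the last estimate in (5.1) gives $\int|\hat\nabla^i\hat K|^2dA_{\hat g}\le C_i$. On a closed surface, (4.1) is at least quadratic in the curvature. So $|a_{2j+4}(\hat g)|\le C_j$ for all $j\ge0$.

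The uniform local heat expansion for $\hat g$ now gives, for every $n\ge1$ and $t\le\rho^2$,
$$\Big|\Theta_\psi(t)-\frac{A_\psi}{4\pi t}-\frac{\chi(X)}6\Big|\le C_n\Big(\frac t{\rho^2}+\rho^{-2}\Big(\frac t{\rho^2}\Big)^n\Big).$$
For $t\ge\rho^2$ the left side is $O(\rho^{-2})$, because $\Theta_\psi$ is decreasing. So the bound holds for all $t$. Therefore
$$|R(\psi)|\le C_n\big(\mu^{-\eta/2}+\mu^{1-n\eta/2}\big).$$
Take $n$ large. ∎

### 5.3. Conclusion

Let $s_0=\mu^{-1-\eta}$ and $s_1=\mu^{-1+\eta}$. Split the integral in (5.6) at $\mu^{-6}$ and $s_0$, and use the three bounds of Lemma 4 in order.

Since $\int_0^s\|\Delta\phi_\sigma\|_2\,d\sigma\le C\sqrt s$, the first two pieces are at most $C\mu^{-1}$ and $C\mu^{-\eta/2}e^{C\sqrt{\log\mu}}$. The third is at most $Cs_1+C(T(s_1)-T(s_0))$. With (5.2) and Lemma 5, we obtain
$$T(s_1)\le C_*\big(T(s_1)-T(s_0)\big)+C_\eta\mu^{-\eta/4},$$
where $C_*>1$ is **independent of $\eta$**.

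We finish with Widman's hole-filling argument. Put $\theta=1-1/C_*$ and $\kappa=(1+\eta)/(1-\eta)$. For all $s$ below a threshold depending on $\eta$, the last inequality gives
$$T(s^\kappa)\le\theta\,T(s)+C_\eta s^{\eta/4}.$$
Fix $\eta$ so small that $\theta\kappa^4<1$. Then $\tilde T(s)=|\log s|^4T(s)$ satisfies $\tilde T(s^\kappa)\le\theta\kappa^4\tilde T(s)+C$. Since $T\le C$, iteration shows that $\tilde T$ is uniformly bounded. That is,
$$T(s)\le C|\log s|^{-4}.$$

The norm $\|\Delta\phi_s\|_2$ is nonincreasing in $s$, so
$$\|\Delta\phi_s\|_\infty\le Cs^{-1/2}\|\Delta\phi_{s/2}\|_2\le\frac{C\sqrt{T(s)}}s\le\frac C{s|\log s|^2}.$$
Integrating, $\|\phi-\phi_s\|_\infty\le C/|\log s|$ for $s\le\frac12$. For each fixed $s$, the functions $\phi_s$ are uniformly bounded in $C^1$ by (5.1). Hence the functions $\phi$ are uniformly bounded and equicontinuous. The Arzelà–Ascoli theorem completes the proof. ∎

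The proof used only the union of the two spectra, counted with multiplicity.

## 6. Proof of Theorem C

The construction is a nonlinear version of Borel's lemma. Van den Berg, Gilkey and Kirsten [BGK] showed earlier that heat coefficients of smooth metrics can grow arbitrarily fast.

Consider smooth functions $u$ that vanish on $\partial\Sigma$, so that $e^{2u}g$ has the same boundary length $L$ as $g$. Let $r$ be the $g$-distance to the boundary. Put
$$F_2(u)=h(e^{2u}g),\qquad F_n(u)=a_n(e^{2u}g)\quad(n\ge3),$$
and let $F_n^*$ be the prescribed values. Let $\|\cdot\|_{(2)}$ be the $C^0\cap H^1$ norm, and let $\|\cdot\|_{(n)}$ be the $C^{n-2}$ norm for $n\ge3$.

We claim that
$$F_n(u)=\beta_n\int_{\partial\Sigma}\frac{\partial_r^{n-1}u}{(n-1)!}\,ds+E_n(u),\qquad\beta_n\ne0, \tag{6.1}$$
where $E_n$ is continuous for $\|\cdot\|_{(n)}$ and bounded on bounded sets.

For $n=2$ this follows from (2.5), with $\beta_2=\mp1/(4\pi)$. Let $n\ge3$. For even $n$, the interior integrand in (4.1) involves at most $n/2\le n-2$ derivatives of the metric. In Fermi coordinates for $g$, the metric $e^{2u}g$ is the identity matrix on the boundary. By homogeneity, its derivatives of order $n-1$ occur in the boundary integrand only linearly, with universal constant coefficients. Those that contain a tangential derivative integrate to zero. This proves (6.1) with a universal $\beta_n$.

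To compute $\beta_n$, take a flat product cylinder, where $E_n$ has no linear part. Up to exponentially small terms, the diagonal heat kernel near the boundary is $(1\mp e^{-r^2/t})/(4\pi t)$. Apply (2.4) with $\dot\phi=r^{n-1}$ near the boundary. This gives
$$\beta_n=\pm\frac{(n-2)\Gamma(n/2)}{8\pi}\ne0.$$

Fix a smooth cutoff $\xi$ that equals $1$ near $0$ and is supported in $[0,1)$. For $n\ge2$ put $w_n=r^{n-1}\xi(r/\epsilon_n)$, where every $\epsilon_n$ will be smaller than a fixed collar width. Then $\|w_n\|_{(m)}\to0$ as $\epsilon_n\to0$, for $2\le m\le n$. Also fix a nonzero bump function $w_1\ge0$ supported in a small disc outside the collar, and a small number $\eta>0$.

We choose $R_n$ and then $\epsilon_n$, inductively for $n\ge2$. Consider the functions
$$c_1w_1+\sum_{2\le m<n}c_mw_m+v,\qquad|c_1|\le1,\quad|c_m|\le R_m,\quad\|v\|_{(n)}\le1,\quad v|_{\partial\Sigma}=0.$$
They form a bounded set for $\|\cdot\|_{(n)}$. Let $R_n$ bound $|F_n^*-E_n|/|\beta_nL|$ on this set. Then choose $\epsilon_n$ so that $R_n\|w_n\|_{(m)}\le2^{-n}\eta$ for $2\le m\le n$.

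For $c$ in the compact convex cube $\mathcal Q=\prod_{n\ge2}[-R_n,R_n]$, the series $\sum_{n\ge2}c_nw_n$ converges in $C^\infty$, uniformly in $c$. Its sup norm is at most $\eta$. The area has positive derivative in $c_1$. So, for small $\eta$, there is a unique $c_1=O(\eta)$, continuous in $c$, such that
$$u_c=c_1w_1+\sum_{n\ge2}c_nw_n$$
preserves the area.

The map
$$c\longmapsto\Big(\frac{F_n^*-E_n(u_c)}{\beta_nL}\Big)_{n\ge2}$$
is continuous, and by construction it sends $\mathcal Q$ into itself. The Schauder–Tychonoff theorem gives a fixed point. Since $\partial_r^{n-1}u_c=(n-1)!\,c_n$ on the boundary, (6.1) shows that $F_n(u_c)=F_n^*$ for every $n\ge2$. As $\|u_c\|_\infty=O(\eta)$, part 1 is proved.

For part 2, choose a coordinate disc disjoint from the collar and from $\operatorname{supp}w_1$. Let $v_i$ be $i^{-l-1/2}\sin(ix_1)$ times a fixed nonzero cutoff in this disc. For large $i$, repeat the construction with $v_i$ added to all the functions considered.

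Since $v_i\to0$ in $C^l$, the numbers $R_n$ and $\epsilon_n$ with $n\le l+2$ can be chosen independently of $i$. The remaining terms of the series have total $C^l$ norm at most $\eta$. The resulting functions are therefore bounded in $C^l$. On the disc they equal $v_i$, so $|\nabla^{l-1}K|$ is unbounded there. The metrics are thus not $C^\infty$-precompact. ∎
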